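\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[2][]{\lVert#2\rVert_{#1}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\ketbra}[2]{\lvert#1\rangle\!\langle#2\rvert}
\newcommand{\proj}[1]{\ketbra{#1}{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GHZ}{\mathrm{GHZ}}
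\newcommand{\seple}{\preccurlyeq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mean}{\mathbb{E}}

\title{Optimal transformations of generalized GHZ states into arbitrary pure states via separable operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For bipartite pure states, the trade-off between the rate of an exact entanglement transformation and the exponential decay of its success probability is given by a formula in terms of R\'enyi entropies. For three or more parties it is characterized by an asymptotic spectrum, of which only special points are known. These points give converse bounds, but in general no matching protocols.

We determine the entire trade-off under separable operations when the source is a generalized GHZ state $\sum_x\sqrt{p_x}\ket{x\dots x}$, for every pure target and every number of parties. The answer has the same form as the bipartite formula. The R\'enyi entropy of order $\alpha$ of the target is replaced by a regularized projective tensor quasi-norm when $\alpha\le 1/2$, and by a regularized sandwiched R\'enyi divergence from the fully separable states when $\alpha\ge 1/2$. For approximate transformations we show that the GHZ cost of every pure state under separable operations equals its regularized relative entropy of entanglement, with an exponential strong converse. We also find an exact single-copy formula for the optimal success probability when the source is a uniform GHZ state. The converse bounds hold in particular for LOCC. We do not decide whether LOCC attains them.
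\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose that $k$ parties share many copies of a pure state $\psi$ and wish to turn them into copies of another pure state $\varphi$ \cite{BPRST}. If the output has to be exact, then a higher rate can be bought by accepting an exponentially small probability of success. Building on Strassen's theory \cite{Strassen}, Jensen and Vrana \cite{JV} showed that under local operations and classical communication (LOCC) the optimal rate with success probability $2^{-\xi n+o(n)}$ is
\begin{equation}\label{eq:JV}
\inf_f\frac{\alpha(f)\xi+\log f(\psi)}{\log f(\varphi)}.
\end{equation}
The infimum is over the \emph{asymptotic spectrum of LOCC transformations}, which consists of the normalized, additive and multiplicative monotones, and $\alpha(f)\in[0,1]$ is the order of $f$. For $k=2$ there is exactly one spectral point of each order, so \eqref{eq:JV} is an explicit formula.

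For $k\ge3$ the spectrum is not known. Vrana \cite{Vrana} constructed a family of spectral points, and Bug\'ar and Vrana \cite{BV} extended it to a family of monotones involving all bipartitions, defined by regularized R\'enyi divergences from suitable sequences of observables. Every new spectral point gives an upper bound on the rate. To conclude from \eqref{eq:JV} that a rate is achievable, however, one has to control all of them.

In this paper we solve the trade-off problem for all targets, for the sources
\begin{equation}
\gamma_p=\sum_{x\in\cX}\sqrt{p_x}\ket{x}\otimes\dots\otimes\ket{x},
\end{equation}
and for separable operations, the standard relaxation of LOCC. When $k=2$ neither of these two qualifications matters: every bipartite pure state is equivalent to some $\gamma_p$, and separable operations have the same power as LOCC on bipartite pure states \cite{GG}. When $k\ge3$ both matter. We find that a single functional of each order is nevertheless enough, and we identify it.

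\subsection{Overview of results}

For a unit vector $\varphi\in\cH_1\otimes\dots\otimes\cH_k$ and $\alpha\in[0,1)$ let
\begin{equation}\label{eq:Fdef}
F^\alpha(\varphi)=\begin{cases}
\displaystyle\inf\Big\{\sum_x\norm{e_x}^{2\alpha}\Bigm|\varphi=\sum_xe_x\Big\} & \text{if $0\le\alpha\le1/2$,}\\[12pt]
\displaystyle\inf_\sigma\bra{\varphi}\sigma^{-\frac{1-\alpha}{\alpha}}\ket{\varphi}^\alpha & \text{if $1/2\le\alpha<1$.}
\end{cases}
\end{equation}
Here the $e_x$ are finitely many nonzero product vectors, and $\sigma$ is an invertible fully separable state. The two expressions agree at $\alpha=1/2$. We set
\begin{equation}\label{eq:Edef}
E^\alpha(\varphi)=\frac{1}{1-\alpha}\lim_{m\to\infty}\frac1m\log F^\alpha(\varphi^{\otimes m}).
\end{equation}
All transformations in the following list are by separable operations.
\begin{itemize}
\item The optimal rate of exact transformations from $\gamma_p$ to $\varphi$ with error exponent $\xi\ge0$ is
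\begin{equation}\label{eq:mainintro}
\inf_{\alpha\in[0,1)}\frac{H_\alpha(p)+\frac{\alpha}{1-\alpha}\xi}{E^\alpha(\varphi)}.
\end{equation}
Below the rate corresponding to $\xi=0$ the success probability tends to $1$, and above it the success probability tends to $0$, in both cases exponentially fast (Theorem~\ref{thm:tradeoff}).
\item If the output only needs to have fidelity tending to $1$, then the optimal rate is $H(p)/E_R^\infty(\varphi)$, where $E_R^\infty$ is the regularized relative entropy of entanglement with respect to fully separable states. Above this rate the fidelity decays exponentially (Theorem~\ref{thm:approximate}).
\item Let $\mu$ be the least value of $\sum_x\norm{e_x}^2$ over decompositions of $\varphi$ into $r$ product vectors. One copy of the $r$-level GHZ state can be turned into $\varphi$ with certainty if and only if $\mu\le1$. Otherwise the optimal probability is exactly $(r-1)/(r\mu-1)$ (Theorem~\ref{thm:oneshot}).
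\item For the transformation of three-qubit GHZ states into W states, \eqref{eq:mainintro} evaluates to $\min\{1,(1+\xi)/\log\frac94\}$. There is a similar formula for every number of parties (Example~\ref{ex:W}).
\end{itemize}

Section~\ref{sec:preliminaries} fixes notation. In Section~\ref{sec:oneshot} we translate between separable operations on $\gamma_p$ and decompositions of the target. In Section~\ref{sec:decompositions} we relate such decompositions to $F^\alpha$ and construct one that is good for all orders at the same time. Sections~\ref{sec:tradeoff} and~\ref{sec:approximate} contain the results on exact and approximate asymptotic transformations.

\subsection{Relation to previous work}

\paragraph{Bipartite transformations.}
The exponents of entanglement concentration were found in \cite{HKMMW}, and the trade-off for arbitrary pairs of bipartite pure states in \cite{JV}. For $k=2$ the quantity $E^\alpha$ is the R\'enyi entropy of entanglement (see \cite{ZHC} for $\alpha\ge1/2$), and \eqref{eq:mainintro} becomes the formula of \cite{JV}.

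\paragraph{Explicit functionals.}
The quantum functionals \cite{CVZ}, their R\'enyi versions \cite{Vrana} and the explicit functionals of \cite{BV} are built from bipartitions. Recent results on the spectrum at order zero include \cite{SDW,BCFLN,VZ}. Achievability bounds for LOCC were given for sparse states in \cite{BVsparse}, and for transformations coming from degenerations in \cite{BVdegen}. Our results concern a larger class of operations, and in return the upper and lower bounds agree for every target. The second line of \eqref{eq:Fdef} has the form introduced in \cite{BV}, with $\sigma^{-1}$ as the observable. Since $2^{E^0}$ is the asymptotic tensor rank, a closed form for all the $E^\alpha$ would include one for the asymptotic rank.

\paragraph{Separable operations.}
Gour and Wallach \cite{GW} studied separable transformations of pure states by averaging over local symmetries. Hebenstreit, Englbrecht, Spee, de Vicente and Kraus \cite{HESVK} showed by examples on three and five qubits that Kraus operators which annihilate the input can make additional transformations possible. Our protocols use this effect systematically. Single-copy LOCC transformations of states of tensor rank two were studied in \cite{TGP,CHL}, where the overlap of the two product terms plays a central role.

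\paragraph{Relative entropy of entanglement.}
The regularization of the measure introduced in \cite{VP} governs conversions by asymptotically non-entangling operations \cite{BP,HY,Lami}, a much larger class than the separable operations. We are not aware of an earlier identification of it with a rate under separable operations for general multipartite pure states. Lemma~\ref{lem:overlap} is an exponential form, for pure states, of the hard direction of the generalized quantum Stein's lemma \cite{HY,Lami}. We prove it directly.

\paragraph{Methods.}
The connection between the projective norm and separable states in Lemma~\ref{lem:projective} is known, see \cite{Regula}. We also use Maurey's sampling argument \cite{Pisier}, and Blackwell's idea of approachability \cite{Blackwell} implemented by Zinkevich's gradient method \cite{Zinkevich}. The polynomial in Lemma~\ref{lem:overlap} is a standard approximation to the OR function \cite{KLS,BCWZ}. The use of such polynomials to approximate a projection while creating little entanglement is borrowed from work on area laws \cite{AKLV}.

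\section{Preliminaries}\label{sec:preliminaries}

Logarithms are to base $2$, Hilbert spaces are finite dimensional, and $k\ge2$ is fixed. Tensor products of $k$-partite spaces are regarded as $k$-partite by grouping the factors that belong to the same party.

\subsection{R\'enyi entropies and types}

Throughout, $p$ is a strictly positive probability distribution on a finite set $\cX$ with at least two elements, which we call labels. For $\alpha\in[0,1]$ let
\begin{equation}\label{eq:Z}
Z(\alpha)=\log\sum_{x\in\cX}p_x^\alpha=\max_Q\big[(1-\alpha)H(Q)-\alpha D(Q\|p)\big],
\end{equation}
where $Q$ ranges over distributions on $\cX$, $H$ is the Shannon entropy and $D$ is the relative entropy. The function $Z$ is smooth and convex, it is positive on $[0,1)$, and $Z(1)=0$. The R\'enyi entropy is $H_\alpha(p)=Z(\alpha)/(1-\alpha)$. It is at least $H(p)$ and tends to $H(p)$ as $\alpha\to1$. We write $H_\infty(p)=-\log\max_xp_x>0$, and $h$ denotes the binary entropy.

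We need the following standard facts \cite{CK}. The set $\cX^n$ splits into at most $(n+1)^{|\cX|}$ type classes, and $p^n$ is constant on each. Up to polynomial factors, the class of type $Q$ has $2^{nH(Q)}$ elements and probability $2^{-nD(Q\|p)}$. If $\tau<H(p)$, then the classes with fewer than $2^{n\tau}$ elements have exponentially small total probability. If $\tau>H(p)$, then there is a set of at most $2^{n\tau}$ strings whose complement has exponentially small probability.

\begin{lemma}\label{lem:types}
There is a sequence $\epsilon_n\to0$, depending only on $p$, with the following property. If $r,w>0$ satisfy $(1-\alpha)\log r+\alpha\log w\le nZ(\alpha)$ for all $\alpha\in[0,1]$, then some type class $T\subseteq\cX^n$ has $|T|\ge2^{-\epsilon_nn}r$ and $p^n(T)\ge2^{-\epsilon_nn}w$.
\end{lemma}
\begin{proof}
The expression $(1-\alpha)(nH(Q)-\log r)+\alpha(-nD(Q\|p)-\log w)$ is affine in $\alpha$ and concave in $Q$. By \eqref{eq:Z}, its maximum over $Q$ is nonnegative for each $\alpha$. By the minimax theorem there is one $Q$ for which it is nonnegative for all $\alpha$. Thus $nH(Q)\ge\log r$ and $-nD(Q\|p)\ge\log w$. Replace $Q$ by a nearest type, and use that $H$ and $D(\cdot\|p)$ are uniformly continuous.
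\end{proof}

\subsection{Separable operations}

An operator on $\cH=\cH_1\otimes\dots\otimes\cH_k$ is \emph{separable} if it is a sum of operators $X_1\otimes\dots\otimes X_k$ with all $X_i\ge0$. We write $X\seple Y$ if $Y-X$ is separable. This implies $X\le Y$, and it is preserved under conjugation by a product operator. An operator that is diagonal in a product basis with nonnegative entries is separable.

A \emph{separable operation} is a map $\Lambda(\rho)=\sum_lK_l\rho K_l^*$ in which each $K_l$ is a product operator and
\begin{equation}
M_\Lambda:=\sum_lK_l^*K_l\seple I.
\end{equation}
The last condition says that $\Lambda$ can be completed to a trace-preserving map by adding further product Kraus operators. Thus $\Lambda$ is the successful branch of a separable instrument, whose unsuccessful branch is separable as well. The successful branch of an LOCC protocol is a separable operation. Separable operations are closed under composition and tensor products. Maps with product Kraus operators form a closed convex cone, so we may use averages over compact groups to define them.

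For unit vectors $\psi$ and $\varphi$, let $P(\psi\to\varphi)$ be the largest $P$ such that $\Lambda(\proj{\psi})=P\proj{\varphi}$ for some separable operation $\Lambda$.

We write $\ket{\bar x}=\ket{x}^{\otimes k}$, so that $\gamma_p=\sum_x\sqrt{p_x}\ket{\bar x}$. When $p$ is uniform on $r$ labels we denote this state by $\GHZ_r$. If $\max_xp_x\le1/r$, then $p=\sum_S\lambda_Su_S$ is a convex combination of uniform distributions $u_S$ on $r$-element sets. Measuring one party with the diagonal Kraus operators $\sum_x\sqrt{\lambda_Su_S(x)/p_x}\proj{x}$ and then relabelling turns $\gamma_p$ into $\GHZ_r$. In particular,
\begin{equation}\label{eq:ancilla}
P(\gamma_p^{\otimes n}\to\GHZ_r)=1\qquad\text{whenever }nH_\infty(p)\ge\log r.
\end{equation}

\subsection{Projective norms and divergences from separable states}

The \emph{projective norm} $\norm[\pi]{\chi}$ of $\chi\in\cH$ is the minimum of $\sum_x\norm{e_x}$ over decompositions $\chi=\sum_xe_x$ into product vectors. By Carath\'eodory's theorem the minimum is attained with at most $2\dim\cH+1$ terms. We have $\norm[\pi]{\chi}\ge\norm{\chi}$, and product contractions do not increase the projective norm.

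\begin{lemma}\label{lem:projective}
Let $\chi\in\cH$ be nonzero.
\begin{enumerate}
\item For every invertible separable state $\sigma$ we have $\norm[\pi]{\chi}^2\le\bra{\chi}\sigma^{-1}\ket{\chi}$.
\item There is a separable state $\sigma$ with $\proj{\chi}\le\norm[\pi]{\chi}^2\sigma$.
\item If $\norm[\pi]{\chi}\le\nu$ and $r\ge1$ is an integer, then there is a sum $S$ of $r$ product vectors, each of norm at most $\nu/r$, such that $\norm{\chi-S}^2\le\nu^2/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\sigma=\sum_xq_x\proj{u_x}$ with unit product vectors $u_x$. Then $\chi=\sum_xq_x\bra{u_x}\sigma^{-1}\ket{\chi}u_x$, and
\begin{equation}
\Big(\sum_xq_x|\bra{u_x}\sigma^{-1}\ket{\chi}|\Big)^2\le\sum_xq_x|\bra{u_x}\sigma^{-1}\ket{\chi}|^2=\bra{\chi}\sigma^{-1}\ket{\chi}.
\end{equation}

For (ii) and (iii), write $\chi=\norm[\pi]{\chi}\mean u$, where $u$ is a random unit product vector. Part (ii) holds with $\sigma=\mean\proj{u}$ by the Cauchy--Schwarz inequality. For (iii), the average of $r$ independent copies of $\norm[\pi]{\chi}u$ has mean squared distance at most $\nu^2/r$ from $\chi$.
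\end{proof}

For invertible $\sigma$, the inequality $\proj{\chi}\le t\sigma$ is equivalent to $\bra{\chi}\sigma^{-1}\ket{\chi}\le t$. Therefore (i) and (ii) show that both expressions for $F^{1/2}$ in \eqref{eq:Fdef} equal the projective norm. At the other end, $F^0$ is the tensor rank.

Each $F^\alpha$ is submultiplicative, and $1\le F^\alpha(\varphi)\le(\dim\cH)^{1-\alpha}$ for unit vectors. For the upper bound, expand $\varphi$ in a product basis or take $\sigma$ maximally mixed. By Fekete's lemma the limit in \eqref{eq:Edef} exists and is an infimum, and $0\le E^\alpha(\varphi)\le\log\dim\cH$. In terms of the sandwiched R\'enyi divergence \cite{MDSFT,WWY}, for $\alpha\in[1/2,1)$ we have
\begin{equation}
\frac{1}{1-\alpha}\log F^\alpha(\varphi)=\inf_\sigma\tilde D_{\frac{\alpha}{2\alpha-1}}(\proj{\varphi}\,\|\,\sigma).
\end{equation}

The \emph{regularized relative entropy of entanglement} is
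\begin{equation}\label{eq:ER}
E_R^\infty(\varphi)=\inf_{m\ge1}\inf_\sigma\Big(-\frac1m\bra{\varphi^{\otimes m}}\log\sigma\ket{\varphi^{\otimes m}}\Big),
\end{equation}
where $\sigma$ ranges over invertible separable states on $\cH^{\otimes m}$. It is at least the entanglement entropy across any bipartition \cite{VP}, so it is positive unless $\varphi$ is a product vector.

\section{Separable operations from decompositions}\label{sec:oneshot}

A decomposition of the target into product vectors gives a product operator that maps $\gamma_p$ to the target. We average this operator over the symmetries of $\gamma_p$. The success probability is then determined by how small a multiple of the identity dominates the averaged effect in the order $\seple$.

Consider the unitaries $U_\theta=\bigotimes_{i=1}^k\sum_x\theta_{i,x}\proj{x}$, where the phases satisfy $\prod_i\theta_{i,x}=1$ for each label $x$. They form a compact group that fixes $\gamma_p$. The basis vector $\ket{x_1\dots x_k}$ transforms by the character $\prod_i\theta_{i,x_i}$. For a fixed $x$, two different sets $S,S'\subseteq[k]$ give the same character $\prod_{i\in S}\theta_{i,x}$ only if $\{S,S'\}=\{\emptyset,[k]\}$. Hence two different strings have the same character exactly when both are constant. Averaging $U_\theta^*XU_\theta$ therefore keeps the diagonal entries of $X$ and the entries $\bra{\bar x}X\ket{\bar y}$, and removes all others.

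\begin{lemma}\label{lem:coherences}
Let $Y$ be a Hermitian matrix indexed by $\cX$ with zero diagonal. Suppose that there are positive numbers $v_x$ such that $\sum_y|Y_{xy}|v_y\le\lambda v_x$ for all $x$. Then
\begin{equation}
\bar Y:=\sum_{x,y}Y_{xy}\ketbra{\bar x}{\bar y}\seple\lambda I.
\end{equation}
\end{lemma}
\begin{proof}
Fix a pair with $Y_{xy}\ne0$ and let $t=v_y/v_x$. Consider the product vector
\begin{equation}
u=\bigotimes_{i=1}^k\big(t^{\frac{1}{2k}}\omega_i\ket{x}+t^{-\frac{1}{2k}}\ket{y}\big),
\end{equation}
where the phases $\omega_i$ are uniformly random subject to $\prod_i\omega_i=-Y_{xy}/|Y_{xy}|$. If $s(z)$ is the number of occurrences of $x$ in the string $z$, then
\begin{equation}
|Y_{xy}|\mean\proj{u}=|Y_{xy}|\sum_{z\in\{x,y\}^k}t^{\frac{2s(z)-k}{k}}\proj{z}-Y_{xy}\ketbra{\bar x}{\bar y}-Y_{yx}\ketbra{\bar y}{\bar x}.
\end{equation}
Summing over unordered pairs shows that $\Delta-\bar Y$ is separable for a diagonal operator $\Delta$. The entry of $\Delta$ at $\bar x$ is $\sum_y|Y_{xy}|v_y/v_x\le\lambda$. Its entry at a string containing exactly the two labels $x$ and $y$ is at most $|Y_{xy}|\max\{v_y/v_x,v_x/v_y\}\le\lambda$. All other entries vanish. Thus $\bar Y\seple\Delta\seple\lambda I$.
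\end{proof}

In the next lemma and proposition we use the following setting. Let $\cX_1,\dots,\cX_L$ be disjoint nonempty sets of labels such that $p$ is constant on each. Let $\varphi=\sum_{x\in\cX}e_x$ be a unit vector, where the $e_x$ are product vectors, possibly zero, and $e_x=0$ outside the union of the $\cX_j$. Set
\begin{equation}\label{eq:setting}
\varphi_j=\sum_{x\in\cX_j}e_x,\qquad b=\max_j\frac{1}{p(\cX_j)}\sum_{x\in\cX_j}\norm{e_x}^2.
\end{equation}
Let $\pi$ be a random permutation of $\cX$ that permutes each $\cX_j$ uniformly and independently and fixes the remaining labels.

\begin{lemma}\label{lem:twirl}
There is a map $\Lambda$ with product Kraus operators such that $\Lambda(\proj{\gamma_p})=\proj{\varphi}$ and $M_\Lambda\seple bI+\bar Y$, where $Y$ has zero diagonal and
\begin{equation}
Y_{xy}=\frac{\mean\langle e_{\pi(x)},e_{\pi(y)}\rangle}{\sqrt{p_xp_y}}\qquad(x\ne y).
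\end{equation}
\end{lemma}
\begin{proof}
Write $f_x=e_x/\sqrt{p_x}=f_{1,x}\otimes\dots\otimes f_{k,x}$ with $\norm{f_{i,x}}=\norm{f_x}^{1/k}$, and let
\begin{equation}
K_\pi=\bigotimes_{i=1}^k\sum_x\ketbra{f_{i,\pi(x)}}{x}.
\end{equation}
Since $\pi$ preserves $p$, we have $K_\pi U_\theta\gamma_p=\varphi$. Let $\Lambda$ be the average of the conjugations by $K_\pi U_\theta$. By the description of the phase average, the off-diagonal part of $M_\Lambda$ is $\bar Y$. By H\"older's inequality, its diagonal entry at $(x_1,\dots,x_k)$ is
\begin{equation}
\mean\prod_{i=1}^k\norm{f_{\pi(x_i)}}^{2/k}\le\prod_{i=1}^k\big(\mean\norm{f_{\pi(x_i)}}^2\big)^{1/k}\le b.\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{prop:direct}
In the setting of \eqref{eq:setting},
\begin{equation}
P(\gamma_p\to\varphi)\ge\Big(2b+\sum_{j=1}^L\frac{\norm{\varphi_j}^2}{p(\cX_j)}\Big)^{-1}.
\end{equation}
\end{proposition}
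\begin{proof}
Let $n_j=|\cX_j|$ and choose $a_j>\norm{\varphi_j}/\sqrt{p(\cX_j)}$. For $x\in\cX_j$ and $y\in\cX_{j'}$ with $j\ne j'$, independence gives
\begin{equation}
|Y_{xy}|=\frac{|\langle\varphi_j,\varphi_{j'}\rangle|}{n_jn_{j'}\sqrt{p_xp_y}}\le\frac{a_ja_{j'}}{\sqrt{n_jn_{j'}}}.
\end{equation}
For distinct $x,y\in\cX_j$ we have
\begin{equation}\label{eq:sameclass}
Y_{xy}=\frac{\norm{\varphi_j}^2-\sum_{z\in\cX_j}\norm{e_z}^2}{(n_j-1)p(\cX_j)},\qquad\text{so}\qquad|Y_{xy}|\le\frac{a_j^2+b}{n_j-1}.
\end{equation}
All other entries vanish. Put $v_x=a_j/\sqrt{n_j}$ on $\cX_j$ and $v_x=1$ elsewhere. Then Lemma~\ref{lem:coherences} applies with $\lambda=b+\sum_ja_j^2$. The map in Lemma~\ref{lem:twirl}, divided by $2b+\sum_ja_j^2$, is therefore a separable operation. Finally let each $a_j$ decrease to its lower bound.
\end{proof}

For a uniform source the same construction is exactly optimal. Let
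\begin{equation}
\mu_r(\varphi)=\min\Big\{\sum_{x=1}^r\norm{e_x}^2\Bigm|\varphi=\sum_{x=1}^re_x,\ e_x\text{ product vectors}\Big\},
\end{equation}
with $\mu_r(\varphi)=\infty$ if the tensor rank of $\varphi$ exceeds $r$.

\begin{theorem}\label{thm:oneshot}
Let $r\ge2$, let $\varphi$ be a unit vector and let $\mu=\mu_r(\varphi)$. Then
\begin{equation}
P(\GHZ_r\to\varphi)=\begin{cases}
1 & \text{if $\mu\le1$,}\\[3pt]
\dfrac{r-1}{r\mu-1} & \text{if $\mu>1$.}
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Suppose that a separable operation $\Lambda$ succeeds with probability $P>0$. Since the output has rank one, its Kraus operators satisfy $K_l\GHZ_r=c_l\varphi$ with $\sum_l|c_l|^2=P$. If $c_l\ne0$, then the vectors $K_l\ket{\bar x}/(\sqrt r\,c_l)$ form a decomposition of $\varphi$. Hence $\mu$ is finite and $\sum_x\norm{K_l\ket{\bar x}}^2\ge r\mu|c_l|^2$ for every $l$. The operator $\Pi=\sum_x\proj{\bar x}-\proj{\GHZ_r}$ is a projection of rank $r-1$, so
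\begin{equation}
r-1\ge\Tr M_\Lambda\Pi\ge r\mu P-P.
\end{equation}
This proves the upper bound.

For the lower bound assume $\mu<\infty$, and apply Lemma~\ref{lem:twirl} to an optimal decomposition with $L=1$ and $\cX_1=\cX$. Let $O=\sum_{x\ne y}\ketbra{\bar x}{\bar y}$. By \eqref{eq:sameclass},
\begin{equation}
M_\Lambda\seple\mu I+\frac{1-\mu}{r-1}O.
\end{equation}
Lemma~\ref{lem:coherences} gives $O\seple(r-1)I$, so $M_\Lambda\seple I$ if $\mu\le1$. The phase average of $\proj{u}$ for $u=(\sum_x\ket{x})^{\otimes k}$ is $I+O$, so $-O\seple I$. For $\mu>1$ this yields $M_\Lambda\seple\frac{r\mu-1}{r-1}I$, and we rescale $\Lambda$.
\end{proof}

A nonuniform source consists of several uniform parts of different sizes and weights. The following notion describes what one such part can contribute.

\begin{definition}
Let $r\ge1$ and $w>0$. A vector $\chi$ is an \emph{$(r,w)$-piece} if $\norm{\chi}^2\le w$ and $\chi$ is a sum of at most $r$ product vectors $e_x$ with $\sum_x\norm{e_x}^2\le w$.
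\end{definition}

When we speak of a piece, its parameters are part of the data. The tensor product of an $(r,w)$-piece and an $(r',w')$-piece is an $(rr',ww')$-piece.

\begin{proposition}\label{prop:converse}
Let $\cX_1,\dots,\cX_L$ be a partition of $\cX$ into nonempty sets, and suppose that $P=P(\gamma_p\to\varphi)>0$. Then $\varphi=\sum_{j=1}^L\varphi_j$, where $\varphi_j$ is a $\big(|\cX_j|,\,2Lp(\cX_j)/P\big)$-piece.
\end{proposition}
\begin{proof}
Take an optimal operation, so that $K_l\gamma_p=c_l\varphi$ and $\sum_l|c_l|^2=P$. Let $\gamma_j=\sum_{x\in\cX_j}\sqrt{p_x}\ket{\bar x}$ and
\begin{equation}
b_l=\sum_{j=1}^L\frac{1}{p(\cX_j)}\Big(\norm{K_l\gamma_j}^2+\sum_{x\in\cX_j}p_x\norm{K_l\ket{\bar x}}^2\Big).
\end{equation}
From $\sum_lK_l^*K_l\le I$ we get $\sum_lb_l\le2L$. Hence there is an $l$ with $c_l\ne0$ and $b_l\le2L|c_l|^2/P$. The vectors $\varphi_j=K_l\gamma_j/c_l$ have the required properties.
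\end{proof}

\section{Decompositions of tensor powers}\label{sec:decompositions}

We show that, on the exponential scale, $F^\alpha$ measures how small $r^{1-\alpha}w^\alpha$ can be made in a decomposition into few pieces.

\begin{lemma}\label{lem:piecebound}
Let $\alpha\in[0,1)$. If a unit vector $\varphi$ is a sum of $L$ pieces whose parameters satisfy $r^{1-\alpha}w^\alpha\le B$, then $F^\alpha(\varphi)\le(L+1)^2B$.
\end{lemma}
\begin{proof}
Let $\alpha\le1/2$. By H\"older's inequality, the nonzero terms of an $(r,w)$-piece satisfy $\sum_x\norm{e_x}^{2\alpha}\le r^{1-\alpha}w^\alpha$. Hence $F^\alpha(\varphi)\le LB$.

Let $\alpha>1/2$ and $s=(1-\alpha)/\alpha\in(0,1)$. The $j$th piece $\varphi_j$ has $\norm[\pi]{\varphi_j}^2\le r_jw_j$, so $\proj{\varphi_j}\le r_jw_j\sigma_j$ for a separable state $\sigma_j$. Let $\sigma$ be the average of $\sigma_1,\dots,\sigma_L$ and the maximally mixed state. Then $\bra{\varphi_j}\sigma^{-1}\ket{\varphi_j}\le(L+1)r_jw_j$, and H\"older's inequality gives
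\begin{equation}
\norm{\sigma^{-s/2}\varphi_j}^2\le\bra{\varphi_j}\sigma^{-1}\ket{\varphi_j}^s\norm{\varphi_j}^{2(1-s)}\le(L+1)^sr_j^sw_j\le(L+1)^sB^{1/\alpha}.
\end{equation}
By the triangle inequality, $F^\alpha(\varphi)\le\norm{\sigma^{-s/2}\varphi}^{2\alpha}\le L^{2\alpha}(L+1)^{1-\alpha}B$.
\end{proof}

In the other direction, grouping the terms of a good decomposition is not enough. The terms in a group may interfere constructively, and then the norm of their sum is too large. We avoid this by using differences of successively finer samples.

\begin{lemma}\label{lem:sampling}
Let $\chi\ne0$ be a sum of $t$ product vectors whose norms add up to at most $\nu$, and let $\norm{\chi}^2\le w_0\le\nu^2$. Then $\chi$ is a sum of at most $2+\log t$ pieces with
\begin{equation}
rw\le24\nu^2\qquad\text{and}\qquad w\le4w_0.
\end{equation}
If $w_0=\nu^2$, then these pieces also satisfy $r\le6t$.
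\end{lemma}
\begin{proof}
Let $r_i=2^i\lceil\nu^2/w_0\rceil$, and let $J\ge0$ be the least index with $r_J\ge t$. Then $J+1\le2+\log t$. For $i<J$ let $S_i$ be given by Lemma~\ref{lem:projective}(iii) with $r_i$ terms. Let $S_J=\chi$, with each term $e_x$ of the given decomposition split into $\lceil r_J\norm{e_x}/\nu\rceil$ equal parts. For every $i\le J$, the vector $S_i$ is now a sum of at most $2r_i$ product vectors whose squared norms add up to at most $\nu^2/r_i$, and $\norm{\chi-S_i}^2\le\nu^2/r_i\le w_0$.

It follows that $S_0$ is a $(2r_0,4w_0)$-piece, and that $S_{i+1}-S_i$ is a $(6r_i,4\nu^2/r_i)$-piece for $i<J$. These vectors add up to $\chi$. The stated bounds follow from $r_0\le2\nu^2/w_0$, from $r_i<t$ for $i<J$, and from $r_0=1$ when $w_0=\nu^2$.
\end{proof}

\begin{lemma}\label{lem:oneorder}
Let $\varphi$ be a unit vector, $\alpha\in[0,1)$ and $\epsilon>0$. For some $m\ge1$, the vector $\varphi^{\otimes m}$ is a sum of at most $2^{\epsilon m}$ pieces with
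\begin{equation}
(1-\alpha)\log r+\alpha\log w<m\big((1-\alpha)E^\alpha(\varphi)+\epsilon\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $C=2^{(1-\alpha)E^\alpha(\varphi)+\epsilon/2}$, choose $m_0$ with $F^\alpha(\varphi^{\otimes m_0})<C^{m_0}$, and let $m=Nm_0$. It suffices to decompose $\varphi^{\otimes m}$ into a number of pieces that is polynomial in $N$, each with $r^{1-\alpha}w^\alpha\le24C^m$, and then take $N$ large.

Let $\alpha\le1/2$. Take a decomposition of $\varphi^{\otimes m_0}$ with $\sum_x\norm{e_x}^{2\alpha}\le C^{m_0}$, expand its $N$th tensor power, and group the terms by type. There are polynomially many groups. A group consists of $t\le2^{O(N)}$ product vectors of a common norm $c$, and $tc^{2\alpha}\le C^m$. To each group with nonzero sum apply Lemma~\ref{lem:sampling} with $\nu=tc$ and $w_0=\nu^2$. This gives $O(N)$ pieces with
\begin{equation}
r^{1-\alpha}w^\alpha=r^{1-2\alpha}(rw)^\alpha\le24\,t^{1-2\alpha}(tc)^{2\alpha}\le24C^m.
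\end{equation}

Let $\alpha>1/2$ and $s=(1-\alpha)/\alpha$. Take an invertible separable state $\sigma_0$ with $\bra{\varphi^{\otimes m_0}}\sigma_0^{-s}\ket{\varphi^{\otimes m_0}}^\alpha\le C^{m_0}$. The state $\sigma=\sigma_0^{\otimes N}$ has polynomially many distinct eigenvalues. Let $\chi\ne0$ be the component of $\varphi^{\otimes m}$ in the eigenspace of an eigenvalue $\lambda$. Put $w_0=\norm{\chi}^2$ and $\nu^2=w_0/\lambda\ge w_0$. By Lemma~\ref{lem:projective}(i) we have $\norm[\pi]{\chi}\le\nu$, so Lemma~\ref{lem:sampling} applies with $t=2(\dim\cH)^m+1$. It gives $O(N)$ pieces with
\begin{equation}
r^{1-\alpha}w^\alpha=(rw)^{1-\alpha}w^{2\alpha-1}\le24(w_0\lambda^{-s})^\alpha\le24\bra{\varphi^{\otimes m}}\sigma^{-s}\ket{\varphi^{\otimes m}}^\alpha\le24C^m.\qedhere
\end{equation}
\end{proof}

The decomposition in Lemma~\ref{lem:oneorder} depends on $\alpha$, while Lemma~\ref{lem:types} requires each piece to satisfy a bound for all $\alpha$. To achieve this we expand a long tensor power one block at a time, and choose the decomposition of the next block according to the pieces selected so far.

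\begin{proposition}\label{prop:allorders}
Let $\varphi$ be a unit vector and $R>0$. Let $g:[0,1]\to[0,\infty)$ be convex and continuously differentiable, and suppose that $R(1-\alpha)E^\alpha(\varphi)\le g(\alpha)$ for all $\alpha\in[0,1)$. Then for every $\delta>0$ and all large $n$ there is an $m\ge Rn$ such that $\varphi^{\otimes m}$ is a sum of at most $2^{\delta n}$ pieces, each of which satisfies
\begin{equation}\label{eq:allorders}
(1-\alpha)\log r+\alpha\log w\le n(g(\alpha)+\delta)\qquad\text{for all }\alpha\in[0,1].
\end{equation}
\end{proposition}
\begin{proof}
Let $\epsilon=\delta/(2R)$. For every $\beta\in[0,1]$ there are an $m_\beta$ and a decomposition of $\varphi^{\otimes m_\beta}$ into at most $2^{\epsilon m_\beta}$ pieces such that
\begin{equation}
(1-\beta)\log r+\beta\log w<m_\beta\big(g(\beta)/R+\epsilon\big).
\end{equation}
For $\beta<1$ this is Lemma~\ref{lem:oneorder}. For $\beta=1$ we use that $\varphi$ is a $(\dim\cH,1)$-piece. These finitely many strict inequalities remain true in a neighbourhood of $\beta$. Choose a finite subcover of $[0,1]$, and pass to tensor powers of the corresponding decompositions so that they have a common block length $\ell$. We obtain a finite list of decompositions of $\varphi^{\otimes\ell}$, each with at most $2^{\epsilon\ell}$ pieces. To each piece in the list associate the concave function
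\begin{equation}
u(\alpha)=(1-\alpha)\log r+\alpha\log w-\ell\big(g(\alpha)/R+\epsilon\big).
\end{equation}
For every $\alpha$ the list contains a decomposition $\mathcal{D}_\alpha$ all of whose pieces satisfy $u(\alpha)\le0$. Let $B>0$ bound $|u'|$ on $[0,1]$ for all pieces in the list.

Let $N=\lceil Rn/\ell\rceil$, $m=\ell N$ and $\eta=1/(B\sqrt N)$. We expand $\varphi^{\otimes m}$ recursively, starting with $\alpha_1=0$. In a term where pieces have been selected for the first $i-1$ blocks and $\alpha_i$ has been determined, expand block $i$ using $\mathcal{D}_{\alpha_i}$. For each resulting term, let $u_i$ be the function of the selected piece, and let $\alpha_{i+1}$ be the point of $[0,1]$ nearest to $\alpha_i+\eta u_i'(\alpha_i)$. After $N$ steps, $\varphi^{\otimes m}$ is written as a sum of at most $2^{\epsilon m}$ tensor products of pieces.

Fix one of these products and any $\alpha\in[0,1]$. The update rule gives
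\begin{equation}
(\alpha_{i+1}-\alpha)^2\le(\alpha_i-\alpha)^2-2\eta u_i'(\alpha_i)(\alpha-\alpha_i)+\eta^2B^2.
\end{equation}
We sum over $i$, and use concavity together with $u_i(\alpha_i)\le0$, to get
\begin{equation}
\sum_{i=1}^Nu_i(\alpha)\le\sum_{i=1}^Nu_i'(\alpha_i)(\alpha-\alpha_i)\le\frac{1}{2\eta}+\frac{\eta B^2N}{2}=B\sqrt N.
\end{equation}
The parameters of pieces multiply under tensor products. The product is therefore a piece with
\begin{equation}
(1-\alpha)\log r+\alpha\log w\le m\big(g(\alpha)/R+\epsilon\big)+B\sqrt N.
\end{equation}
Since $m<Rn+\ell$, for large $n$ this implies \eqref{eq:allorders}, and also $2^{\epsilon m}\le2^{\delta n}$.
\end{proof}

\section{The trade-off for exact transformations}\label{sec:tradeoff}

For $\xi\ge0$, the optimal rate with error exponent $\xi$ is
\begin{equation}\label{eq:ratedef}
R^*(\xi)=\sup\Big\{R\ge0\Bigm|\liminf_{n\to\infty}\frac1n\log P\big(\gamma_p^{\otimes n}\to\varphi^{\otimes\lfloor Rn\rfloor}\big)\ge-\xi\Big\}.
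\end{equation}

\begin{theorem}\label{thm:tradeoff}
Let $\varphi$ be a $k$-partite unit vector that is not a product vector. For every $\xi\ge0$,
\begin{equation}\label{eq:main}
R^*(\xi)=\inf_{\alpha\in[0,1)}\frac{H_\alpha(p)+\frac{\alpha}{1-\alpha}\xi}{E^\alpha(\varphi)},
\end{equation}
where a fraction with denominator zero is read as $\infty$. Moreover, $P(\gamma_p^{\otimes n}\to\varphi^{\otimes\lfloor Rn\rfloor})$ tends to $1$ exponentially fast if $R<R^*(0)$, and to $0$ exponentially fast if $R>R^*(0)$.
\end{theorem}
\begin{proof}
Let $R_\xi$ denote the right hand side of \eqref{eq:main}. It is positive because $H_\alpha(p)\ge H(p)$ and $E^\alpha(\varphi)\le\log\dim\cH$. It is finite because some flattening of $\varphi$ has rank at least $2$, so that $E^0(\varphi)\ge1$. By definition, $R_\xi$ is the largest $R$ such that
\begin{equation}\label{eq:condition}
R(1-\alpha)E^\alpha(\varphi)\le Z(\alpha)+\alpha\xi\qquad\text{for all }\alpha\in[0,1).
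\end{equation}

\emph{Converse.} Suppose that $P=P(\gamma_p^{\otimes n}\to\varphi^{\otimes m})>0$. Apply Proposition~\ref{prop:converse} to $\gamma_p^{\otimes n}=\gamma_{p^n}$ and the partition into type classes. Every type class $T$ satisfies
\begin{equation}
|T|^{1-\alpha}p^n(T)^\alpha=\sum_{x\in T}p^n(x)^\alpha\le2^{nZ(\alpha)}.
\end{equation}
Lemma~\ref{lem:piecebound} then gives
\begin{equation}\label{eq:converse}
m(1-\alpha)E^\alpha(\varphi)\le\log F^\alpha(\varphi^{\otimes m})\le nZ(\alpha)+\alpha\log\frac1P+O(\log n).
\end{equation}
Hence $R^*(\xi)\le R_\xi$. If $R>R_0$, then \eqref{eq:condition} with $\xi=0$ fails for some $\alpha$. For this $\alpha$ and $m=\lfloor Rn\rfloor$, the bound \eqref{eq:converse} forces $P$ to be zero or exponentially small.

\emph{Achievability.} Let $\delta>0$, and apply Proposition~\ref{prop:allorders} with rate $R_\xi$ and $g(\alpha)=Z(\alpha)+\alpha\xi$. For large $n$ it writes $\varphi^{\otimes m}$, where $m\ge R_\xi n$, as a sum of $L\le2^{\delta n}$ pieces with parameters $(r_j,w_j)$. Lemma~\ref{lem:types} applies to each pair $(2^{-\delta n}r_j,\,2^{-(\xi+\delta)n}w_j)$. It gives type classes $T_j$, not necessarily distinct, with
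\begin{equation}
|T_j|\ge2^{-2\delta n}r_j,\qquad p^n(T_j)\ge2^{-(\xi+2\delta)n}w_j.
\end{equation}
Let $A=\lceil2^{2\delta n}\rceil$, and consider the source $\gamma_p^{\otimes n}\otimes\GHZ_{LA}$ with label set $\cX^n\times[L]\times[A]$. The sets $T_j\times\{j\}\times[A]$ are disjoint, and the label distribution is constant on each. The $j$th set has at least $r_j$ elements and probability $p^n(T_j)/L$. Assign the terms of the $j$th piece to distinct labels in this set, and the zero vector to all unused labels. For large $n$, Proposition~\ref{prop:direct} gives
\begin{equation}
P\big(\gamma_p^{\otimes n}\otimes\GHZ_{LA}\to\varphi^{\otimes m}\big)\ge\frac{2^{-(\xi+2\delta)n}}{L(L+2)}\ge2^{-(\xi+5\delta)n}.
\end{equation}
By \eqref{eq:ancilla}, the auxiliary state costs at most $\lceil4\delta n/H_\infty(p)\rceil$ copies of $\gamma_p$.

Now let $0<R<R_\xi$. Given $n'$ copies of $\gamma_p$, run this protocol with $n=\lceil Rn'/R_\xi\rceil$ and discard any surplus. For all sufficiently small $\delta$ and all large $n'$, there are enough copies left to make the auxiliary state. The lower limit in \eqref{eq:ratedef} is thus at least $-(\xi+5\delta)$. Letting $\delta\to0$ proves \eqref{eq:main}.

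\emph{Success probability tending to one.} Let $0<R<R_0$, $\kappa=R/R_0$ and $\tau=\frac{1+\kappa}{2}H(p)$. Choose $\beta\in(0,1)$ such that $c_0:=(1-\beta)(\tau-\kappa H_\beta(p))$ is positive, and set
\begin{equation}
c=\min_{\alpha\in[0,1]}\Big(Z(\alpha)-\min\big\{\kappa Z(\alpha),\,(1-\alpha)Z(0)-\alpha c_0\big\}\Big).
\end{equation}
The function being minimized is continuous, positive for $\alpha<1$, and equal to $c_0$ at $\alpha=1$. Hence $0<c\le c_0$. Let $0<\delta<c/8$ be so small that $\tau+5\delta<H(p)$.

Apply Proposition~\ref{prop:allorders} with rate $R$ and $g=\kappa Z$. Call a piece \emph{long} if $r>2^{n\tau}$, and \emph{short} otherwise. For a long piece, \eqref{eq:allorders} at $\alpha=0$ gives $\log r\le n(Z(0)+\delta)$, and at $\alpha=\beta$ it gives $\log w\le n(\delta-c_0)$. Combining these two bounds with \eqref{eq:allorders}, we obtain
\begin{equation}
(1-\alpha)\log r+\alpha\log w\le n(Z(\alpha)+\delta-c)\qquad\text{for all }\alpha\in[0,1].
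\end{equation}
Number the long pieces $1,\dots,L$. By Lemma~\ref{lem:types}, for large $n$ there are type classes $T_j$ with $|T_j|\ge r_j$ and $p^n(T_j)\ge2^{cn/2}w_j$. In particular $w_j\le2^{-cn/2}$.

Let $\chi$ be the sum of the short pieces. Then $\norm{\chi}\le1+2^{\delta n-cn/4}$. Each short piece has $w\le2^{\delta n}$, by \eqref{eq:allorders} at $\alpha=1$. Split every product vector in the short pieces into $\lceil2^{3\delta n}\rceil$ equal parts. This writes $\chi$ as a sum of at most $2^{n(\tau+5\delta)}$ product vectors whose squared norms add up to at most $2^{-\delta n}$.

Use the source $\gamma_p^{\otimes n}\otimes\GHZ_A$ with $A=\lceil2^{2\delta n}\rceil$. Assign the $j$th long piece to $T_j\times\{j\}$. For each type class $T$ with $|T|\ge2^{n(\tau+5\delta)}$, let $q_T$ be the probability of $T\times\{L+1,\dots,A\}$. The sum $q$ of the $q_T$ tends to $1$ exponentially fast, since $L/A\le2^{-\delta n}$ and $\tau+5\delta<H(p)$. Assign the vector $(q_T/q)\chi$ to $T\times\{L+1,\dots,A\}$. The assigned vectors add up to $\varphi^{\otimes m}$, and Proposition~\ref{prop:direct} bounds the reciprocal of the success probability by
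\begin{equation}
\frac{\norm{\chi}^2}{q}+\frac{2\cdot2^{-\delta n}}{q^2}+(L+2)A\,2^{-cn/2}\le1+2^{-\Omega(n)}.
\end{equation}
The auxiliary state costs $O(\delta n)$ copies by \eqref{eq:ancilla}. Since $R<R_0$ and the small number $\delta$ were arbitrary, the claim follows for every rate below $R_0$.
\end{proof}

For a uniform source the remaining probability of failure can be removed.

\begin{corollary}\label{cor:deterministic}
Let $\varphi$ be a unit vector that is not a product vector. The asymptotic number of copies of $\GHZ_2$ needed per copy of $\varphi$ for exact and deterministic preparation by separable operations is $\sup_{\alpha\in[0,1)}E^\alpha(\varphi)$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:tradeoff}. At any larger cost, that theorem eventually gives success probability at least $1/2$. By Theorem~\ref{thm:oneshot}, if $P(\GHZ_r\to\chi)\ge1/2$ then $\mu_r(\chi)\le2$. Splitting each term in half gives $\mu_{2r}(\chi)\le1$, so one more copy of $\GHZ_2$ makes the transformation deterministic.
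\end{proof}

\begin{example}\label{ex:W}
Let $W=k^{-1/2}(\ket{10\dots0}+\dots+\ket{0\dots01})$ and $G=(k-1)\log\frac{k}{k-1}$. We show that for transformations from $\GHZ_2$ to $W$,
\begin{equation}\label{eq:W}
R^*(\xi)=\min\Big\{1,\frac{1+\xi}{G}\Big\}.
\end{equation}

The largest overlap of $W$ with a unit product vector is $2^{-G/2}$ \cite{WG}, and the largest overlap is multiplicative for vectors with nonnegative coefficients \cite{ZCH}. Hence $\norm[\pi]{W^{\otimes m}}\ge2^{mG/2}$, that is, $E^{1/2}(W)\ge G$. Also $E^0(W)\ge1$. The terms $\alpha=0$ and $\alpha=1/2$ in \eqref{eq:main} now give the upper bound in \eqref{eq:W}.

For $|z|=1$ consider the unit product vector $u(z)=(\sqrt{1-1/k}\ket{0}+z\sqrt{1/k}\ket{1})^{\otimes k}$. Then
\begin{equation}
\tfrac12\big(u(z)-u(-z)\big)=2^{-G/2}zW+\text{terms of degree between $3$ and $k$ in $z$}.
\end{equation}
Take the $m$th tensor power, multiply by $z^{-m}$, and average over the $km$-th roots of unity. This writes $W^{\otimes m}$ as a sum of $km2^m$ product vectors of equal norm, with the norms adding up to $2^{mG/2}$. Therefore $(1-\alpha)E^\alpha(W)\le(1-2\alpha)+\alpha G$ for $\alpha\le1/2$. The corresponding term in \eqref{eq:main} is at least
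\begin{equation}
\frac{(1-2\alpha)+\alpha(1+\xi)}{(1-2\alpha)+\alpha G}\ge\min\Big\{1,\frac{1+\xi}{G}\Big\}.
\end{equation}
For $\alpha\ge1/2$, Jensen's inequality gives $E^\alpha(W)\le E^{1/2}(W)=G$, so the term is at least $(1+\xi)/G$. This proves \eqref{eq:W}.

For $k=3$, rate $1$ is known to be achievable when there is no constraint on the probability \cite{YGD}. By \eqref{eq:W} it requires error exponent exactly $\log\frac98$ under separable operations, and hence at least this much under LOCC. The functionals built from bipartitions in \cite{Vrana,BV} do not detect this. Every flattening of $W$ has rank $2$, so their value on $W$ is at most $2^{1-\alpha}$, which is the value on $\GHZ_2$ of every spectral point of order $\alpha$.
\end{example}

\section{Approximate transformations}\label{sec:approximate}

The output of a separable operation on a GHZ state has bounded projective norm. To obtain a strong converse, we need to know that a vector of small projective norm cannot have even a subexponentially small overlap with $\varphi^{\otimes m}$.

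\begin{lemma}\label{lem:overlap}
Let $\varphi\in\cH$ be a unit vector and $\eta>0$. There is a $\delta>0$ such that for all large $m$, every $\chi\in\cH^{\otimes m}$ with $\norm{\chi}\le1$ and $|\langle\varphi^{\otimes m},\chi\rangle|\ge2^{-\delta m}$ satisfies
\begin{equation}
\log\norm[\pi]{\chi}^2\ge m\big(E_R^\infty(\varphi)-\eta\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $d=\dim\cH$. Choose $\epsilon\in(0,1/6)$ with $h(3\epsilon)+3\epsilon\log(2d^2)\le\eta/8$. Then choose $\theta\in(0,\epsilon)$ so small that $c:=\epsilon\sqrt\theta-h(\theta)$ is positive. Let $\delta=\min\{c/2,\eta/8\}$.

Put $a=\lfloor\theta m\rfloor$ and $b=\lceil\epsilon m\rceil$, let $C_b$ be the Chebyshev polynomial of degree $b$, and define
\begin{equation}
q(j)=\prod_{i=1}^a\Big(1-\frac ji\Big)\cdot\frac{C_b\big(\frac{m+a-2j}{m-a}\big)}{C_b\big(\frac{m+a}{m-a}\big)}.
\end{equation}
For large $m$ this polynomial has degree at most $3\epsilon m$. It satisfies $q(0)=1$ and $q(1)=\dots=q(a)=0$. The denominator is at least $\frac12(1+2\sqrt{a/m})^b\ge\frac12 2^{b\sqrt{a/m}}$. For integers $a<j\le m$, the numerator has absolute value at most $1$, and the product has absolute value $\binom{j-1}{a}\le2^{mh(a/m)}$. Therefore
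\begin{equation}\label{eq:qsmall}
|q(j)|\le2^{-cm+o(m)}\qquad(j=1,\dots,m).
\end{equation}

Let $Q=I-\proj{\varphi}$, let $Q_i$ be $Q$ acting on the $i$th copy, and let $\mathcal{N}=\sum_iQ_i$. The eigenvalues of $\mathcal{N}$ lie in $\{0,\dots,m\}$, and its kernel is spanned by $\varphi^{\otimes m}$. By \eqref{eq:qsmall},
\begin{equation}
\chi':=\frac{q(\mathcal{N})\chi}{\langle\varphi^{\otimes m},\chi\rangle}=\varphi^{\otimes m}+\zeta,\qquad\zeta\perp\varphi^{\otimes m},\qquad\norm{\zeta}\le2^{-cm/2+o(m)}.
\end{equation}

Next we bound $\norm[\pi]{\chi'}$. Newton's interpolation formula gives $q(j)=\sum_{l\le3\epsilon m}c_l\binom jl$, where $c_l=\sum_i(-1)^{l-i}\binom liq(i)$. For large $m$ we have $|c_l|\le2^l$. Since the $Q_i$ are commuting projections,
\begin{equation}
q(\mathcal{N})=\sum_{l\le3\epsilon m}c_l\sum_{\substack{S\subseteq[m]\\|S|=l}}\prod_{i\in S}Q_i.
\end{equation}
Expanding in matrix units of a product basis writes $Q$ as a sum of $d^2$ product contractions. Hence $q(\mathcal{N})$ increases the projective norm by a factor of at most
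\begin{equation}
\sum_{l\le3\epsilon m}\binom ml(2d^2)^l\le2^{\eta m/8},
\end{equation}
and $\norm[\pi]{\chi'}^2\le2^{\eta m/2}\norm[\pi]{\chi}^2$.

Let $u=\chi'/\norm{\chi'}$ and $t=\norm[\pi]{u}^2$, so that $1\le t\le\norm[\pi]{\chi'}^2$. By Lemma~\ref{lem:projective}(ii) there is a separable state $\sigma_0$ with $\proj{u}\le t\sigma_0$. Then
\begin{equation}
\sigma:=\frac12\Big(\sigma_0+\frac{I}{d^m}\Big)\ge\frac{\proj{u}}{2t}+\frac{I-\proj{u}}{2d^m}.
\end{equation}
Using \eqref{eq:ER} and the operator monotonicity of the logarithm, we conclude that
\begin{equation}
\begin{split}
mE_R^\infty(\varphi)&\le-\bra{\varphi^{\otimes m}}\log\sigma\ket{\varphi^{\otimes m}}\\
&\le1+\log t+\norm{\zeta}^2m\log d\le\log\norm[\pi]{\chi}^2+\eta m
\end{split}
\end{equation}
for large $m$.
\end{proof}

Let $\Phi(\psi\to\varphi)$ be the maximum of $\bra{\varphi}\Lambda(\proj{\psi})\ket{\varphi}$ over separable operations $\Lambda$. The maximum does not change if $\Lambda$ is required to be trace preserving.

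\begin{theorem}\label{thm:approximate}
Let $\varphi$ be a $k$-partite unit vector that is not a product vector. Then $\Phi(\gamma_p^{\otimes n}\to\varphi^{\otimes\lfloor Rn\rfloor})$ tends to $1$ exponentially fast if $R<H(p)/E_R^\infty(\varphi)$, and to $0$ exponentially fast if $R>H(p)/E_R^\infty(\varphi)$. In particular, the GHZ cost of $\varphi$ under separable operations is $E_R^\infty(\varphi)$.
\end{theorem}
\begin{proof}
Let $0<R<H(p)/E_R^\infty(\varphi)$, and choose $E>E_R^\infty(\varphi)$ and $\delta>0$ with $R(E+\delta)<H(p)$. There are an $m_0$ and an invertible separable state $\sigma_0$ with $-\bra{\varphi^{\otimes m_0}}\log\sigma_0\ket{\varphi^{\otimes m_0}}<m_0E$. Let $m$ be the least multiple of $m_0$ with $m\ge Rn$, and let $\sigma=\sigma_0^{\otimes m/m_0}$. Let $\chi$ be the projection of $\varphi^{\otimes m}$ onto the eigenspaces of $\sigma$ with eigenvalue at least $2^{-mE}$.

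In the state $\varphi^{\otimes m}$, the observable $-\log\sigma$ is distributed as a sum of independent, identically distributed bounded random variables. By Hoeffding's inequality, $\norm{\varphi^{\otimes m}-\chi}$ is exponentially small. Lemma~\ref{lem:projective}(i) gives $\norm[\pi]{\chi}^2\le2^{mE}$. With $r=\lceil2^{m(E+\delta)}\rceil$, part (iii) of the same lemma gives a vector $S$ with $\norm{\chi-S}^2\le2^{-\delta m}$ and $\mu_r(S)\le2^{-\delta m}$. For large $n$, Theorem~\ref{thm:oneshot} shows that $S/\norm{S}$ can be obtained from $\GHZ_r$ with certainty.

To obtain $\GHZ_r$ from $\gamma_p^{\otimes n}$, one party measures the type. Except with exponentially small probability, the result is a uniform GHZ state with at least $r$ levels, and \eqref{eq:ancilla} applies to it. This proves the first assertion.

Now let $R>H(p)/E_R^\infty(\varphi)$ and $m=\lfloor Rn\rfloor$. Choose $\tau>H(p)$ and $\eta>0$ with $R(E_R^\infty(\varphi)-\eta)>\tau$, and let $\delta$ be given by Lemma~\ref{lem:overlap}. Write $\gamma_p^{\otimes n}=\gamma'+\gamma''$, where $\gamma'$ is the part supported on a set $\mathcal{T}$ of at most $2^{n\tau}$ labels and $\norm{\gamma''}$ is exponentially small. For a separable operation $\Lambda$ with Kraus operators $K_l$, the triangle inequality gives
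\begin{equation}\label{eq:fidelitysplit}
\bra{\varphi^{\otimes m}}\Lambda\big(\proj{\gamma_p}^{\otimes n}\big)\ket{\varphi^{\otimes m}}^{1/2}\le\Big(\sum_l|\langle\varphi^{\otimes m},K_l\gamma'\rangle|^2\Big)^{1/2}+\norm{\gamma''}.
\end{equation}
The first term on the right equals $|\langle\varphi^{\otimes m},\chi\rangle|$ for a vector $\chi=\sum_lz_lK_l\gamma'$ with $\sum_l|z_l|^2=1$. By the Cauchy--Schwarz inequality and $M_\Lambda\le I$, we have $\norm{\chi}\le1$ and
\begin{equation}
\norm[\pi]{\chi}\le\sum_{x\in\mathcal{T}}\sqrt{p^n(x)}\sum_l|z_l|\,\norm{K_l\ket{\bar x}}\le\sum_{x\in\mathcal{T}}\sqrt{p^n(x)}\le2^{n\tau/2}.
\end{equation}
For large $n$ we have $n\tau<m(E_R^\infty(\varphi)-\eta)$, so Lemma~\ref{lem:overlap} implies $|\langle\varphi^{\otimes m},\chi\rangle|<2^{-\delta m}$. Both terms in \eqref{eq:fidelitysplit} are therefore exponentially small, uniformly in $\Lambda$.
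\end{proof}

\begin{remark}
The upper bounds in Theorems~\ref{thm:oneshot}, \ref{thm:tradeoff} and~\ref{thm:approximate} use only that the Kraus operators are products and that $M_\Lambda\le I$. They hold in particular for LOCC with any number of rounds. The matching protocols rely on the separability established in Lemma~\ref{lem:coherences}, which does not provide an LOCC implementation. Whether LOCC attains the same asymptotic rates for $k\ge3$ remains open, as does the trade-off for sources that are not generalized GHZ states.
\end{remark}

\end{document}
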